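# A Classification of Random Dirac Fermions in Any Dimension.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify ensembles of random Dirac hamiltonians, hermitian or not, in every dimension $d\ge1$ and for arbitrary internal symmetries. The complete invariants are one of 54 symmetry types together with one, two or four multiplicities. They form 90 classes in each dimension, of which 87 are balanced and 13 are hermitian. In two dimensions the Bernard–LeClair list has the right length, but it repeats nine classes and misses nine others. We also determine exactly which ensembles can be given a point gap, or a line gap, by a bounded position-dependent potential.

## I. Introduction and results.

Dirac fermions in a random potential describe dirty superconductors, graphene and the boundaries of topological insulators. With gain or loss the potential ceases to be hermitian. A first step in all these problems is to list the ensembles allowed by symmetry, as Dyson [1] and Altland and Zirnbauer [2] did for hermitian matrices.

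Bernard and LeClair [3] observed that the kinetic term refines this list. In two dimensions they found 13 hermitian classes, later used to identify topological surface states [4], and they listed 87 classes without assuming hermiticity. They took the symmetries to be unitary, commuting and of order two, and each flavour involution to be scalar or traceless. They did not prove that their entries are inequivalent.

Hermitian Dirac hamiltonians in other dimensions have since been studied through Clifford modules [5–8]. For non-hermitian matrices the first count [9] was corrected to 38 classes [10,11], or 54 when $H$ and $iH$ are distinguished [12]. The K-groups of point-gapped and line-gapped bands, and the maps between them, are known [10,11,13], and non-hermitian boundary states have been analysed in Dirac models [14]. These non-hermitian works concern symmetry relations and stable phases. To our knowledge the non-hermitian Dirac ensembles themselves have not been reclassified since [3].

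We consider hamiltonians on $L^2(\mathbb R^d,\mathbb C^N)$ of the form

$$
H=\sum_{j=1}^d e_j\partial_j+V(x),\qquad e_j^\dagger=-e_j,\qquad \{e_j,e_k\}=-2\delta_{jk},\tag{1.1}
$$

where $V$ is a bounded measurable matrix function. A symmetry is a relation

$$
H=\epsilon\,U H^\sharp U^{-1},\qquad H^\sharp=H\ \text{or}\ H^\dagger,\qquad \epsilon=\pm1,\tag{1.2}
$$

with $U$ constant and unitary or antiunitary. The three binary choices give it a *label* in $\mathbb Z_2^3$. We use the names of [3]:

| | $H^\sharp=H$ | $H^\sharp=H^\dagger$ |
|---|---|---|
| $U$ unitary | $1\ (\epsilon=+)$, $P\ (\epsilon=-)$ | $Q_\epsilon$ |
| $U$ antiunitary | $K_\epsilon$ | $C_\epsilon$ |

An *ensemble* is the set, assumed non-empty, of all hamiltonians with given $e_j$ that obey a given family of symmetries. Nothing is assumed about the orders or commutators of these symmetries. An ensemble is *minimal* if the only constant matrices commuting with it are scalars. Two ensembles are *equivalent* if a constant unitary and an orthogonal change of coordinates map one onto the other.

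The symmetries $U_g$ of a minimal ensemble realize one of the 54 known *types*. Six types have no antiunitary symmetry. We call them $\emptyset$, $P$, $Q_+$, $Q_-$ and $(PQ)_\pm$, where the last sign says whether $U_P$ and $U_{Q_+}$ commute or anticommute. The other 48 are fixed by the signs $\eta_g=U_g^2$ of the antiunitary symmetries. Setting $\eta_g=0$ for an absent symmetry, we give the pair $(\eta_{K_+},\eta_{C_-})$ an index $s$, and the pair $(\eta_{C_+},\eta_{K_-})$ an index $t$, as follows.

| index mod 8 | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| signs | $+,0$ | $+,+$ | $0,+$ | $-,+$ | $-,0$ | $-,-$ | $0,-$ | $+,-$ |
| Cartan name | AI | BDI | D | DIII | AII | CII | C | CI |

The type is written $(s,t)$, with a dot for an absent pair. When both pairs are present, $s\equiv t$ mod 2.

The kinetic matrices and the symmetries of a given type have $r=2^k$ irreducible realizations, labelled by $\mathbb Z_2^k$. Their multiplicities form a function $n$ on $\mathbb Z_2^k$. A *class* is a type together with the support of $n$, up to translation. A class is *balanced* if this support is an affine subspace. The convention of [3] amounts to taking $n$ constant on such a subspace.

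**Theorem 1.** *Let $d\ge1$.*

*(a) Every ensemble splits into independent minimal blocks, together with copies and symmetry images of these blocks.*

*(b) A minimal ensemble is determined up to equivalence by its type and by $n$ modulo translations, with $r$ given in Table 1. For $N\geq5$ all such data occur, and different data give inequivalent ensembles.*

*(c) In every dimension, 30 types have $r=1$, 21 have $r=2$ and 3 have $r=4$. There are 90 classes, of which 87 are balanced and 13 are hermitian.*

The Appendix shows that non-unitary symmetries give no further minimal ensembles.

**Table 1.** Each entry gives $r$, followed by (line condition, point condition) when these are not both empty. The columns of the second part are $s-d$ mod 8, or $t-d$ for the row $(\cdot,t)$.

| | $\emptyset$ | $Q_-$ | $Q_+$ | $(PQ)_+$ | $P$ | $(PQ)_-$ |
|---|---|---|---|---|---|---|
| $d$ even | 1 | 2 (Z,0) | 2 | 4 (ZZ,Z) | 2 (Z,Z) | 1 |
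| $d$ odd | 2 (Z,0) | 1 | 4 (ZZ,Z) | 2 | 1 | 2 (Z,Z) |

| | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $(s,\cdot)$ | 1 | 2 (Z,S) | 1 (E,E) | 1 (E,0) | 1 | 2 (Z,0) | 1 | 1 |
| $(\cdot,t)$ | 1 | 2 (Z,0) | 1 (E,0) | 1 (E,0) | 1 | 2 (Z,0) | 1 | 1 |
| $(s,s)$ | 2 | 4 (ZZ,Z) | 2 (E,S) | 2 (E,S) | 2 | 4 (ZZ,Z) | 2 | 2 |
| $(s,s+2)$ | 2 (Z,Z) | 1 (E,E) | 1 (E,E) | 1 | 2 (Z,Z) | 1 | 1 | 1 |
| $(s,s+4)$ | 1 | 2 (Z,S) | 1 | 2 (Z,Z) | 1 | 2 (Z,0) | 1 | 2 (Z,Z) |
| $(s,s-2)$ | 1 | 1 | 2 (Z,Z) | 1 (E,0) | 1 (E,0) | 1 | 2 (Z,Z) | 1 |

The conditions are the following, with the labels $n_{\pm\pm}$ defined in Section II.C.

- 0: no condition.
- E: every multiplicity is even.
- S: $n_1+n_2$ is even.
- Z: $n_1=n_2$ if $r=2$, and $n_{++}+n_{+-}=n_{-+}+n_{--}$ if $r=4$.
- ZZ: $n_{++}=n_{-+}$ and $n_{+-}=n_{--}$.

The number 87 agrees with [3], but only because two errors cancel there.

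**Theorem 2.** *The 87 entries listed in [3] represent 78 classes. Nine classes are listed twice, and the nine balanced classes (2.7) are absent.*

The multiplicities also decide which spectral gaps are possible.

**Theorem 3.** *Fix a type and multiplicities in dimension $d\geq1$.*

*(a) Some $H$ in the ensemble has $0\notin\operatorname{spec}H$ if and only if the point condition holds.*

*(b) Some $H$ has no spectrum on the imaginary axis if and only if the line condition holds.*

*(c) Suppose that the type is $\emptyset$ or has $C_+$ as its only symmetry, and that the line condition fails. Then the spectrum of every $H$ separates the half-plane $\operatorname{Im}z>\|V\|_\infty$ from the half-plane $\operatorname{Im}z<-\|V\|_\infty$.*

Thus in each dimension 27 types can force spectrum onto the imaginary axis, and 17 of them can force it at zero. The conditions are the boundary counterparts of the band invariants of [10,13]. What Theorem 3 adds is that they are necessary for every bounded potential, however strong or irregular. It therefore applies to each realization of the disorder. It makes no claim about localization.

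Two examples illustrate (c). A two-dimensional Dirac cone with a complex scalar potential has type $(\cdot,4)$ and $n=1$. A three-dimensional Weyl cone with an arbitrary complex $2\times2$ potential has type $\emptyset$ and $n=(1,0)$. In both cases no bounded potential can open a path through the spectrum from the lower to the upper half-plane.

## II. Classification of Dirac hamiltonians.

### A. Compatible symmetries.

The kinetic term is self-adjoint, so (1.2) is equivalent to

$$
Ue_jU^{-1}=\epsilon\,e_j,\qquad V=\theta(V):=\epsilon\,UV^\sharp U^{-1}.\tag{2.1}
$$

Allowing a complex factor $\epsilon$ would add nothing, since squaring the relation for $e_j$ forces $\epsilon^2=1$. The allowed values of $V$ form a real vector space $\mathcal V$, which is stable under $\dagger$.

*Reduction to minimal ensembles.* We argue in the spirit of [1,15]. Let $\mathcal B$ be the complex algebra generated by the $e_j$ and $\mathcal V$. It is stable under $\dagger$, so

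$$
\mathbb C^N=\bigoplus_a E_a\otimes\mathbb C^{m_a},\qquad \mathcal B=\bigoplus_a\operatorname{End}(E_a)\otimes1 .
$$

Conjugation by a symmetry sends $e_j$ to $\epsilon e_j$ and $V\in\mathcal V$ to $\epsilon V^\sharp$. It therefore preserves $\mathcal B$, and its action on $\mathcal B$ depends only on its label. The labels of all symmetries of the ensemble form a group $A\subset\mathbb Z_2^3$. This group acts on $\mathcal B$ by the maps $\theta_g$, and its fixed set is $\mathcal V$.

The group $A$ permutes the summands of $\mathcal B$. A fixed element is specified by choosing independently, for one $a$ in each orbit, an element of $\operatorname{End}(E_a)$ fixed by the stabilizer of $a$. The stabilizer acts as in (2.1), because linear and antilinear $\dagger$-automorphisms of a matrix algebra are conjugations by unitaries and antiunitaries. The resulting ensemble on $E_a$ generates $\operatorname{End}(E_a)$, so it is minimal. This proves Theorem 1(a).

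*Types.* In a minimal ensemble, two symmetries with the same label differ by a phase. Hence $U_gU_h\propto U_{gh}$: the order-two and commutativity assumptions of [3] hold automatically.

Choose a basis of $A$ with at most one antiunitary element $h$, and normalize the unitary generators by $U_g^2=1$. The generators then commute or anticommute. Without $h$ this gives the six types named above. With $h$, one has

$$
U_hU_gU_h^{-1}=\eta_h\eta_{gh}\,U_g\qquad(g\ \text{unitary}).\tag{2.2}
$$

If $A=\mathbb Z_2^3$, the commutation sign of $U_P$ and $U_{Q_+}$ is the product of the four $\eta$'s. So the $\eta$'s determine all relations, as is known [16]. There are 4, 6 and 1 groups with one, two and four antiunitary labels. They give $4\cdot2+6\cdot4+16=48$ types.

*Multiplicities.* A *module* of a given type in dimension $d$ is a hermitian space carrying operators $e_j$ and $U_g$ with these relations and the first relation of (2.1). Each module defines an ensemble.

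Modules are representations of the real algebra generated by $i$, the $e_j$ and the chosen $U_g$. These generators square to $\pm1$ and pairwise commute or anticommute. Their ordered monomials form a basis of the algebra and, with their negatives, a finite group. The algebra is therefore semisimple, and its representations are unitarizable, uniquely up to unitary equivalence.

The centre is spanned by the central monomials. Those of square $+1$ form, up to sign, a group $\mathbb Z_2^k$, and the centre is a sum of $2^k$ copies of $\mathbb R$ or of $\mathbb C$. Hence there are $r=2^k$ irreducible modules, labelled by the signs of the central involutions.

A minimal ensemble, taken up to equivalence, determines its module up to three operations.

- Changing the phase of the antiunitary generator is conjugation by a scalar, and does nothing.
- A rotation of the coordinates is implemented by an even real polynomial in the $e_j$. This commutes with every $U_g$, so it does nothing either.
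- One may change the signs of the $U_g$ and, by reflections, the signs of the $e_j$. This translates the labels in $\mathbb Z_2^k$.

Every translation arises in this way. Indeed $i$ is not a central involution, so every character of $\mathbb Z_2^k$ extends to a choice of signs of the generators that leaves $i$ alone. Thus the type and $n$ modulo translations are complete invariants of minimal ensembles. It remains to compute $r$ and to decide which data occur.

### B. Lowering the dimension.

A *mass* is a matrix $M\in\mathcal V$ such that

$$
M=-e_jM^\dagger e_j^{-1}\qquad\text{for all } j.\tag{2.3}
$$

Each $e_j$ acts on masses like a symmetry of label $Q_-$. This gives a version of the usual Clifford dimension shift [5].

**Lemma 1.** *There is a permutation $\beta$ of the 54 types such that modules of type $X$ in dimension $d$ correspond bijectively to modules of type $\beta X$ in dimension $d-1$. The correspondence respects direct sums. It identifies the masses linearly, preserving hermiticity and invertibility. Explicitly,*

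$$
\beta(s,t)=(s-1,t-1),\qquad \emptyset\leftrightarrow Q_-,\qquad Q_+\leftrightarrow(PQ)_+,\qquad P\leftrightarrow(PQ)_- .\tag{2.4}
$$

*Proof.* Suppose first that $Q_-\notin A$. Remove $e_d$ from the kinetic matrices and adjoin $U_{Q_-}=ie_d$ to the symmetries. The space and the masses are unchanged, and the step is reversible. For antiunitary $g$, the new label $gQ_-$ has sign $(U_ge_d)^2=-\epsilon_g\eta_g$.

Suppose next that $Q_-\in A$, and let $q=U_{Q_-}$ with $q^2=1$. The hermitian involution $Z=qe_d$ commutes with $e_1,\dots,e_{d-1}$ and with every mass, and it anticommutes with $q$. The symmetries commuting with $Z$ form a subgroup $A'$ complementary to $Q_-$. Restrict these symmetries, the remaining $e_j$ and the masses to the eigenspace $E'=\{Z=1\}$.

Conversely, any module $E'$ for $A'$ gives back the original structure on $E'\oplus E'$. One lets $q$ exchange the summands and sets

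$$
Z=1\oplus(-1),\quad e_d=qZ,\quad e_j=e_j'\oplus(-e_j'),\quad U_g=U_g'\oplus\epsilon_gU_g',\quad M=M'\oplus(-M'^\dagger).
$$

By (2.2), an antiunitary $g$ belongs to $A'$ exactly when $\eta_{gQ_-}=\epsilon_g\eta_g$.

Multiplication by $Q_-$ exchanges $K_+$ with $C_-$, and $C_+$ with $K_-$. On either pair, the two sign rules just found lower the index by one. For the six remaining types, (2.4) follows because $e_d$ commutes with $U_{Q_+}$ and anticommutes with $U_P$. ∎

### C. List of classes.

By Lemma 1 it suffices to treat $d=0$, where the masses are all of $\mathcal V$. We compute $r$ and show that:

- the line condition of Table 1 is the condition for an invertible hermitian mass to exist;
- the point condition is the condition for an invertible mass to exist.

Write $\gamma=U_P$, $\xi=U_{Q_+}$ and $q=U_{Q_-}$, normalized as involutions, and let $\mathcal K$ be complex conjugation. For $r=4$, the multiplicity $n_{ab}$ refers to $\gamma=a$, $\xi=b$ in the zero-dimensional module.

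We use the standard forms of the ten hermitian matrix classes [2].

- Classes AIII, BDI and CII have two irreducible modules, distinguished by the chiral operator. Their matrices are off-diagonal with an $n_1\times n_2$ complex, real or quaternion block. An invertible one exists exactly when $n_1=n_2$.
- Classes D and DIII have one irreducible module, of dimension 1 and 2 respectively. Their matrices are built from an antisymmetric $n\times n$ block. An invertible one exists exactly when $n$ is even.
- The other five classes have one irreducible module and always contain an invertible matrix.

*The number $r$ and the line condition.* For hermitian $M$ the constraints read $U_gMU_g^{-1}=\epsilon_gM$. There are three cases.

1. If $Q_+\notin A$, this is a single hermitian class. It is A for $\emptyset$, AIII for $P$ and $Q_-$, $s$ for $(s,\cdot)$, $t$ for $(\cdot,t)$, and $s\pm1$ for $(s,s\pm2)$ with $s$ even.
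2. For $Q_+$, $(PQ)_+$ and $(s,s)$, the involution $\xi$ commutes with everything. Its two eigenspaces are independent problems, of class A, AIII and $s$ respectively.
3. Otherwise some symmetry exchanges the eigenspaces of $\xi$. The module and $M$ are then determined by their restrictions to $\xi=1$, where only the symmetries commuting with $\xi$ remain. By (2.2), the class is AIII for $(s,s+4)$ with $s$ odd, and $s\pm1$ for $(s,s\pm2)$ with $s$ odd. It is A for $(s,s+4)$ with $s$ even and for $(PQ)_-$.

This gives all values of $r$ and all line conditions in Table 1.

*The point condition.* The line condition implies the point condition, so only the 27 types with a non-empty line condition need attention.

1. For $Q_-$ and $(\cdot,t)$, the matrix $M=i$ is a mass.
2. For $P$, $(0,2)$, $(4,6)$, $(2,0)$ and $(6,4)$, the line condition is $\operatorname{tr}\gamma=0$. This is necessary for any invertible matrix that anticommutes with $\gamma$.
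3. For $(PQ)_+$ and $(s,s)$, the matrix $\xi M$ is an arbitrary hermitian matrix of class AIII or $s$ on the whole space. The hermitian condition thus applies to the sum of the two sectors.
4. For $(s,s+4)$ with $s$ odd, $\xi$ commutes with $\gamma$ and anticommutes with $U_{K_\pm}$. So $\xi M$ is an arbitrary hermitian matrix of class $s+2$ and size $2(n_1+n_2)$. For $s=1,3,5,7$ this gives S, Z, 0, Z.
5. For $(1,\cdot)$, $qM$ is an arbitrary real antisymmetric matrix of size $n_1+n_2$. For $(2,\cdot)$, $M$ is an arbitrary complex antisymmetric matrix of size $n$.
6. For $(3,\cdot)$, take $M=iq$. For $(5,\cdot)$, each irreducible module has $U_{K_+}=i\sigma_y\mathcal K$ and $q=\pm1$, and one takes $M=i\sigma_z$.
7. For $(2,4)$, take $\gamma=\sigma_z\otimes1$ and $U_{C_-}=(\sigma_x\otimes1)\mathcal K$. Then $M$ has two antisymmetric off-diagonal blocks of size $n$, so $n$ must be even. The same holds for $(1,3)$, which contains the symmetries of $(2,4)$ and also has $N=2n$.
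8. For $(4,2)$ and $(3,1)$, the irreducible module has $\gamma=\sigma_z$ and $U_{K_+}=i\sigma_y\mathcal K$, with $\xi=\sigma_y$ in the second case. Take $M=i\sigma_x$.

This establishes Table 1. Each condition says that $n$ lies in a subgroup of $\mathbb Z^r$, which gives a cancellation rule.

**Lemma 2.** *If $E\oplus E'$ and $E'$ both have an invertible mass, then so does $E$. The same is true for invertible hermitian masses.*

### D. Inequivalence of the classes.

A module might define an ensemble that is not minimal, or one with more symmetries than were imposed. Different data could then describe the same ensemble. We show that neither happens for $d\geq1$ and $N\ge5$.

Give $M_N(\mathbb C)$ the real inner product $\operatorname{Re}\operatorname{tr}X^\dagger Y$. The average $|A|^{-1}\sum_g\theta_g$ is the orthogonal projection onto $\mathcal V$. Let $p,p'$ be orthogonal projections of ranks $m,m'$ that commute with $e_1$. Let $\tau_g$ be the real trace of the compression of $\theta_g$ to $pM_N(\mathbb C)p'$. Then:

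- $\tau_1=2mm'$.
- $\tau_g=0$ for $g=Q_\pm,K_\pm$, because $\theta_g$ is antilinear.
- $\tau_P=-2\operatorname{Re}\big[\operatorname{tr}(pU_P)\operatorname{tr}(U_P^{-1}p')\big]=0$, because $U_P$ anticommutes with $e_1$.
- For $U_{C_\epsilon}=u\mathcal K$, one has $\theta(X)=\epsilon uX^Tu^{-1}$. Hence $\tau_{C_\epsilon}=2\epsilon\operatorname{Re}\operatorname{tr}\big[pu\,(u^{-1}p')^T\big]$, whose modulus is at most $2\min(m,m')$.

If the ensemble is not minimal, it commutes with a projection $p\neq0,1$. Then $\mathcal V$ is orthogonal to $pM_N(\mathbb C)(1-p)$, so $\sum_g\tau_g=0$ for $p'=1-p$. There are at most two labels $C_\epsilon$, and therefore

$$
2m(N-m)\le4\min(m,N-m).
$$

This forces $N\le4$.

Taking $p=p'=1$ instead gives

$$
\dim_{\mathbb R}\mathcal V=\frac{2N(N+c_A)}{|A|},\qquad c_A=\sum_{C_\epsilon\in A}\epsilon\,\eta_{C_\epsilon}.\tag{2.5}
$$

Let $N\ge5$, and suppose that the full group of labels $A'$ is larger than $A$. Formula (2.5) holds for both groups with the same $\mathcal V$, so $N+c_{A'}\ge2(N+c_A)$. But $c_{A'}-2c_A$ is a sum of at most two signs. This gives $N\le2$, a contradiction, and proves Theorem 1(b).

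Table 1 contains 30, 21 and 3 types with $r=1,2,4$. These numbers do not depend on $d$, because $\beta$ is a permutation. Up to translation, $\mathbb Z_2$ has two non-empty subsets. The plane $\mathbb Z_2^2$ has six: a point, three lines, a triple and the whole plane. Only the triple is not affine. The totals are

$$
30+2\cdot21+6\cdot3=90,\qquad 30+2\cdot21+5\cdot3=87.\tag{2.6}
$$

An ensemble is hermitian when $U_{Q_+}$ is scalar. Its type is then one of the ten types $Q_+$, $(PQ)_+$, $(s,s)$, and its support lies in one half of the irreducible modules. Seven of these types have $r=2$ and three have $r=4$, which gives $7+2\cdot3=13$ classes. Theorem 1 is proved.

The 17 hermitian classes found for $d=1$ in [8] refer to a narrower equivalence, in which left and right movers are rotated by the same flavour matrix up to a phase.

### E. The two dimensional list.

For $d=2$, each symmetry is a fixed spinor operator, determined by its label, times a flavour operator. As in [3], let $\gamma$, $\xi$ and $\sigma\mathcal K$ now denote the flavour parts of $P$, $Q_{\epsilon_q}$ and $C_{\epsilon_c}$. By Theorem 1, a balanced class is fixed by its labels, by the relations among these operators, and by which of $\gamma$, $\xi$, $\gamma\xi$ are scalar.

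*Repeated entries.* These are the entries with $\gamma=\sigma_z\otimes1$ and $\xi=\sigma_x\otimes1$. Without $C$, they are listed for both signs $\epsilon_q$. Both entries have type $(PQ)_-$, for which $r=1$, so they coincide.

With $C$, there are sixteen such entries. The operators $\sigma\mathcal K$, $\gamma\sigma\mathcal K$, $\xi\sigma\mathcal K$, $\gamma\xi\sigma\mathcal K$ carry the labels $C_{\epsilon_c}$, $C_{-\epsilon_c}$, $K_{\epsilon_q\epsilon_c}$, $K_{-\epsilon_q\epsilon_c}$. Their squares are

$$
(+,+,+,-)\ \text{ for }\sigma=1,\qquad (+,-,+,+)\ \text{ for }\sigma=\sigma_x\otimes1 .
$$

An additional factor $i\sigma_y$ in $\sigma$ reverses all four signs. Again $r=1$, so the class depends only on the exceptional sign and on the label that carries it. Each of the eight possibilities occurs twice. Altogether nine entries are redundant.

*Missing entries.* In every listed entry with $[\gamma,\xi]=0$, one of $\gamma$, $\xi$, $\gamma\xi$ is scalar. The following classes, written with $\epsilon_q=\epsilon_c=+$, are therefore absent:

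$$
\begin{gathered}
\gamma=\sigma_z\otimes1\otimes1,\qquad \xi=1\otimes\sigma_z\otimes1,\\
\text{with no }C,\quad\text{or with }\ \sigma=a\otimes b\otimes c,\quad a,b\in\{1,\sigma_x\},\quad c\in\{1,\ i\sigma_y\otimes1\}.
\end{gathered}\tag{2.7}
$$

The eight choices of $\sigma$ give different relations, so these are nine distinct balanced classes.

The other entries of [3] differ from one another in their labels, in the squares of their antiunitary operators, or in which of $\gamma$, $\xi$, $\gamma\xi$ is scalar. They are therefore distinct, and Theorem 2 follows.

## III. Spectral gaps of non-hermitian Dirac hamiltonians.

One direction of Theorem 3 is immediate. For a constant mass $V=M$, eq. (2.3) gives

$$
H^\dagger H=-\Delta+M^\dagger M,\qquad HH^\dagger=-\Delta+MM^\dagger .
$$

So $H$ is invertible when $M$ is. If $M$ is also hermitian, the spectrum is real and misses the imaginary axis.

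For the converse we must extract a constant mass from an arbitrary gapped hamiltonian. We use the non-hermitian spectral localizer of Cerjan, Koekenbier and Schulz-Baldes [17], introduced for bounded lattice hamiltonians. Its free part here is the supersymmetric oscillator [18], which also underlies the hermitian analysis of [19]. We keep the entire Clifford and symmetry action on this operator, so that all 54 types are treated at once.

### A. An auxiliary oscillator.

Let $E=\mathbb C^N$ be the given module. Let $\Lambda$ be the real Fock space of $d$ fermions $a_j$, and set

$$
c_j=a_j+a_j^\dagger,\qquad f_j=a_j-a_j^\dagger,\qquad \pi=(-1)^{\sum_j a_j^\dagger a_j}.
$$

These operators anticommute, with $c_j^2=\pi^2=1$ and $f_j^2=-1$. The space $L^2(\mathbb R^d,E\otimes\Lambda)$ is a module of the same type as $E$. Its kinetic matrices are the $f_j$, and its symmetries are $\hat U_g=U_g$ for $\epsilon_g=+$ and $\hat U_g=U_g\pi$ for $\epsilon_g=-$.

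For $\kappa>0$ define

$$
L=L_0+W,\qquad L_0=\sum_j\big(e_j\pi\,\partial_j+\kappa x_jc_j\big),\qquad W=\tfrac12(V+V^\dagger)\,\pi+\tfrac12(V-V^\dagger).\tag{3.1}
$$

Thus $W$ equals $V$ on even states and $-V^\dagger$ on odd states, and $w:=\|W\|=\|V\|_\infty$. Both $L_0$ and $W$ satisfy the symmetry relations for $\hat U_g$ and the mass relations (2.3) for $f_j$.

Squaring $L_0$ gives

$$
L_0^2=-\Delta+\kappa^2|x|^2+\kappa\sum_jN_j,\qquad N_j=e_j\pi c_j,\tag{3.2}
$$

where the $N_j$ are commuting hermitian involutions. Hence $L_0$ is essentially self-adjoint on finite sums of Hermite functions and has compact resolvent. Its kernel consists of the functions $e^{-\kappa|x|^2/2}v$ with $N_jv=-v$ for all $j$.

Each $N_j$ flips the occupation of mode $j$. Such a vector $v$ is therefore determined by its vacuum component $v_0\in E$, and $v_0$ is arbitrary. The vacuum component of $N_jv=-v$ reads $(a_jv)_0=e_jv_0$. Consequently $(f_jv)_0=e_jv_0$, and clearly $(\hat U_gv)_0=U_gv_0$. We conclude that

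$$
\ker L_0\simeq E\quad\text{as a module}.\tag{3.3}
$$

### B. From a gap to a mass.

Let $\Sigma$ be either $\{0\}$ or $i\mathbb R$, and assume that $\operatorname{spec}H$ misses $\Sigma$. Then

$$
\delta=\inf_{z\in\Sigma}\|(H-z)^{-1}\|^{-1}>0,
$$

because the resolvent is continuous and is bounded by $(|z|-w)^{-1}$ for large imaginary $z$.

For $z\in\Sigma$ write $L-z=B+\kappa Y$ with $Y=\sum_jx_jc_j$. The operator $B$ equals $H-z$ on even states and $-(H-z)^\dagger$ on odd states, so $\|B\psi\|\geq\delta\|\psi\|$.

The hermitian part of $W-z$ anticommutes with $Y$, and its antihermitian part commutes with $Y$. The potential therefore drops out of the cross term, and $B^\dagger Y+YB=\sum_jN_j$. It follows that

$$
\|(L-z)\psi\|^2=\|B\psi\|^2+\kappa^2\|Y\psi\|^2+\kappa\sum_j\langle\psi,N_j\psi\rangle\ \ge\ (\delta^2-d\kappa)\|\psi\|^2 .\tag{3.4}
$$

No derivative of $V$ appears. The computation holds for finite Hermite sums, and the inequality extends to the domain of $L_0$ by closure. Choosing $d\kappa=3\delta^2/4$, we get $\|(L-z)\psi\|\ge\frac\delta2\|\psi\|$.

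Let $\Pi$ be the spectral projection of $L_0$ onto $[-R,R]$, with $R>w+2w^2/\delta$. Its range $F$ is a finite-dimensional submodule, and $M=\Pi L\Pi$ is a mass on $F$.

We claim that $M$ has no eigenvalue in $\Sigma$. Since $z$ is imaginary, the operator $T=\Pi^\perp(L-z)\Pi^\perp$ is invertible on $F^\perp$, with $\|T^{-1}\|\le(R-w)^{-1}$. Suppose that $Mu=zu$ with $u\in F$, and put $\psi=u-T^{-1}\Pi^\perp Wu$. Then

$$
(L-z)\psi=-\Pi WT^{-1}\Pi^\perp Wu,
$$

and so

$$
\frac\delta2\|u\|\le\frac\delta2\|\psi\|\le\frac{w^2}{R-w}\|u\| .
$$

By the choice of $R$, this forces $u=0$.

Now $F=\ker L_0\oplus F'$, and $L_0$ restricts to an invertible hermitian mass on $F'$. If $\Sigma=\{0\}$, then $M$ is an invertible mass on $F$. Lemma 2 and (3.3) give an invertible mass on $E$, which proves Theorem 3(a).

If $\Sigma=i\mathbb R$, we first make $M$ hermitian by a standard flattening [10,13]. Let $J$ be the function $\operatorname{sgn}\operatorname{Re}z$ evaluated at $M$. By Hermite interpolation on a set symmetric under $z\to-z$ and $z\to\bar z$, $J$ is an odd real polynomial in $M$. It is therefore a mass, and $J^2=1$.

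The hermitian mass $J+J^\dagger$ is invertible, since $(J+J^\dagger)J=1+J^\dagger J$. Lemma 2 now gives an invertible hermitian mass on $E$, which proves Theorem 3(b).

### C. Separation of the half-planes.

For the types in Theorem 3(c), $H-z$ belongs to the ensemble for every complex $z$. The half-planes $|\operatorname{Im}z|>w$ lie in the resolvent set. Suppose that a path $z(\lambda)$ in the resolvent set joins them. We may take its endpoints to be $\mp iy$ with $y>w$.

Apply Section III.B with $\Sigma=\{0\}$ to $H-z(\lambda)$. By compactness, the same $\kappa$ and $R$ work along the whole path. We obtain a continuous path of invertible masses on one module $F$.

At the endpoints these masses are $\Pi L\Pi\pm iy$. Their antihermitian parts are definite, so straight segments of invertible masses join them to $\pm i$. Hence $i$ and $-i$ are connected through invertible masses on $F$.

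Lemma 1 carries this path to dimension zero, with the same endpoints. There the type is $\emptyset$, $Q_-$ or $(\cdot,t)$. Three cases have a non-empty line condition.

- For $Q_-$ and for $t=1,5$, the matrix $iqM$ is hermitian and its signature is constant. So $q$ and $-q$ have the same signature, and $n_1=n_2$.
- For $t=2$, the matrix $iM$ is real of size $n$ and its determinant keeps its sign. So $n$ is even.
- For $t=3$, take $U_{K_-}=\mathcal K$ and $U_{C_+}=\Omega\mathcal K$, with $\Omega$ the standard symplectic matrix of size $2n$. Then $iM\Omega$ is real antisymmetric and its Pfaffian keeps its sign. Since $\operatorname{Pf}(-\Omega)=(-1)^n\operatorname{Pf}\Omega$, $n$ is even.

Thus $F$ satisfies the line condition. By Lemma 2 so does $E$, contrary to the hypothesis. Theorem 3 is proved.

## IV. Appendix.

We show that the unitarity of $U$ in (1.2) can be dropped. Consider an ensemble defined by arbitrary invertible linear or antilinear operators $U$, and assume that only scalars commute with it. We claim that a constant similarity turns it into one of the minimal ensembles of Theorem 1.

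Each map $X\mapsto UX^\sharp U^{-1}$ is a real automorphism or antiautomorphism of $M_N(\mathbb C)$. Products of symmetries are symmetries. Two such maps with the same label differ by conjugation with a matrix that commutes with the ensemble, so they are equal. These maps send $e_j$ to $\pm e_j$. Together with the conjugations by the $e_j$, they therefore generate a finite group.

This group acts by conjugation on the adjoint operations $X\mapsto\rho^{-1}X^\dagger\rho$, where $\rho>0$ and $\det\rho=1$. The action is composed of congruences, inversion and complex conjugation of $\rho$. All of these are isometries of the symmetric space $SL_N(\mathbb C)/SU(N)$. A finite group of isometries of a complete simply connected manifold of non-positive curvature has a fixed point, by Cartan's theorem [20].

Use the inner product defined by a fixed $\rho$. Every element of the group commutes with the new adjoint, so every symmetry is implemented by a unitary or an antiunitary, with the same label. Each $e_j$ is a multiple of a unitary and squares to $-1$, so it is antihermitian. Conjugation by $\rho^{1/2}$ brings the ensemble to the form (1.1), (1.2).
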